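\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\adj}{\mathop{\rm adj}}

\begin{document}
\title{Neutrino Masses from Leptonic R Parity Violation:\\
the General Solution and the Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all ways of obtaining a given neutrino mass matrix from the
R parity violating couplings $\lambda_{ijk}$ alone, for flavor-blind soft
terms. At lowest order in the lepton Yukawa couplings, and to all loops, the
matrix has two terms and can be inverted in closed form. If the soft terms
conserve CP and the masses sum to at most $0.12$ eV, no two couplings fit the
data, and exactly four of the 84 triples can. The triple
$\lambda_{121},\lambda_{132},\lambda_{232}$ predicts normal ordering,
$\delta=\pi$, $\sin^2\theta_{23}=0.507\pm0.012$ and a mass sum of $0.068$ eV.
Normal ordering always requires a coupling to the right-handed electron.
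\end{abstract}
\maketitle

With the latest JUNO results \cite{JUNO}, four of the six neutrino oscillation
parameters are known at the percent level. Global fits now favor the normal
mass ordering, by up to $3.8\sigma$ \cite{NuFit,Valencia}. Data of this quality
can decide between individual patterns of couplings in a theory of neutrino
mass. Supersymmetry with R parity violation (RPV) is an economical theory of
this kind, since it needs no fields beyond those of the minimal supersymmetric
standard model \cite{HS,Barbier}. Its drawback is the large number of couplings.

{\it The Class of Models.}
We study models in which lepton number is broken only by
\begin{equation}
{\cal W}=\tfrac12\lambda_{ijk}L_iL_j\bar E_k ,\qquad
\lambda_{ijk}=-\lambda_{jik}.
\end{equation}
At some input scale the soft masses are flavor blind and the soft trilinear
terms are proportional to the corresponding superpotential terms. The only
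sources of lepton flavor structure are thus $\lambda$ and the charged lepton
Yukawa matrix $Y$. Bilinear RPV terms occur only in the combinations of
$\lambda$ and $Y$ that renormalization induces. The $\lambda$'s may be complex.
We take the flavor-blind parameters real and ignore the quark CP phase.

Clavelli and Frampton \cite{CF} proposed that a very simple pattern of these
couplings, $\lambda_{121}=\lambda_{131}$, could give maximal atmospheric mixing
and relate the two mass splittings. Their spectrum was inverted and their solar
angle small, and they explored the other couplings by a Monte Carlo search.
Later fits with large solar mixing, which generally admit $LQ\bar D$ couplings
as well, have used five trilinear couplings \cite{Chun}, two couplings and three
charged lepton angles \cite{AK}, or six RPV parameters \cite{BPP}. The closest
work is that of Dreiner and collaborators. They showed that the tree and loop
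masses can be comparable, and expected smaller parameter sets to exist in that
regime \cite{DHG}. Their fits with diagonal couplings use five or more, and
they left the determination of all solutions open \cite{DHKK}. More recently
they solved four general classes of mass matrices of rank two \cite{DKN}.

Below we first fix the form of the mass matrix. We then present a model with
three couplings, and an extension with four. Next we find all solutions for the
nine couplings and prove that our list of minimal models is complete. We end
with the consequences for the size of the couplings.

We use the standard parametrization of the mixing matrix $U$, and put
$r=\Delta m^2_{21}/\Delta m^2_{31}$. A mass matrix will be called {\it viable}
if, for either ordering and any $\delta$,
\begin{gather}
0.28\le s_{12}^2\le0.33,\qquad 0.020\le s_{13}^2\le0.025,\qquad
0.41\le s_{23}^2\le0.59,\nonumber\\
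7.1\le\frac{\Delta m^2_{21}}{10^{-5}\,{\rm eV}^2}\le7.7,\qquad
2.37\le\frac{|\Delta m^2_{31}|,\,|\Delta m^2_{32}|}{10^{-3}\,{\rm eV}^2}\le2.60,
\qquad \Sigma\le0.12\ {\rm eV}.
\label{box}
\end{gather}
These intervals contain the $3\sigma$ ranges of Ref.~\cite{Valencia} and of
Ref.~\cite{NuFit}, whose variant ``ATM-IC23'' we use throughout. The bound on
the sum $\Sigma$ of the masses is from Ref.~\cite{Planck}.

{\it The One-Loop Graph and Beyond.}
Let $m^\ell_k$ be the charged lepton masses, and define
$c_{ij}^{\,k}=\lambda_{ijk}m^\ell_k$ and $t_i=\sum_kc_{ik}^{\,k}$. At lowest
order in $\lambda$ and $Y$, and to all orders in the other couplings,
\begin{equation}
M_{ij}=a\,t_it_j+b\sum_{k,l}c_{ik}^{\,l}\,c_{jl}^{\,k},
\label{M}
\end{equation}
where $a$ and $b$ do not depend on flavor.

To see this, treat $\lambda$ and $Y$ as spurions of $U(3)_L\times U(3)_E$, as is
done in minimal flavor violation \cite{NS}. Under the two overall phases,
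$\lambda$, $Y$ and $M$ have charges $(2,1)$, $(1,1)$ and $(2,0)$. The lowest term
in $M$ is therefore $\lambda\lambda Y^*Y^*$, with indices contracted by Kronecker
deltas. Contracting the $E$ indices gives two factors of $c$. The two upper
indices can then be contracted in three ways. Two of them appear in
Eq.~(\ref{M}). The third, $\sum_kc_{ij}^{\,k}t_k$, is antisymmetric and does not
contribute to a Majorana mass.

Corrections to Eq.~(\ref{M}) carry further factors $YY^*$ or $\lambda\lambda^*$.
Unless we say otherwise, our results are statements about Eq.~(\ref{M}).

The lepton--slepton loop gives \cite{HS,Barbier}
\begin{equation}
b\simeq\frac{X}{8\pi^2\tilde m^2},\qquad X=A_\ell-\mu\tan\beta,
\label{b}
\end{equation}
for a common slepton mass $\tilde m$. The leading contribution to $a$ comes from
induced sneutrino vacuum values, $|\langle\tilde\nu_i\rangle|=|\zeta t_i|$ in the
basis without bilinear superpotential terms. Exchange of gauginos of mass
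$M_\chi$ then gives $|a|\simeq\zeta^2(g^2+g'^2)/2M_\chi$. In minimal supergravity
$\zeta$ passes through zero as the trilinear soft parameter is varied, while far
from that zero $|a|\gg|b|$ \cite{DHG,DHKK}. We therefore treat $a/b$ as a free
real parameter.

It is convenient to name the nine couplings as follows:
\begin{equation}
x_{ik}=\lambda_{ikk}m^\ell_k\quad(i\ne k),\qquad
y_1=\lambda_{231}m_e,\quad y_2=\lambda_{312}m_\mu,\quad y_3=\lambda_{123}m_\tau .
\end{equation}
For $(i,j,k)$ a cyclic permutation of $(1,2,3)$ we have $t_i=x_{ij}+x_{ik}$ and
\begin{align}
M_{ii}&=a\,t_i^2+b\,(x_{ij}^2+x_{ik}^2-2y_jy_k),\label{diag}\\
M_{ij}&=a\,t_it_j+b\,[\,x_{ik}x_{jk}+x_{ij}x_{ji}+y_k(x_{ki}-x_{kj})\,].
\label{off}
\end{align}

The mass matrix of Ref.~\cite{CF} contains $\lambda_{ikl}\lambda^*_{jkl}$ in place
of $\lambda_{ikl}\lambda_{jlk}$. That combination conserves lepton number and so
cannot be a Majorana mass. With Eq.~(\ref{M}), the pair
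$\lambda_{121},\lambda_{131}$ gives $M=(a+b)\,tt^T$, which has only one nonzero
mass. A different pattern is needed.

{\it The Simplest Model.}
Let only $\lambda_{121}$, $\lambda_{132}$ and $\lambda_{232}$ be nonzero. Then
\begin{equation}
M=\begin{pmatrix}
0&0&-b\,x_{21}y_2\\
0&(a+b)\,x_{21}^2&a\,x_{21}x_{32}\\
-b\,x_{21}y_2&a\,x_{21}x_{32}&(a+b)\,x_{32}^2
\end{pmatrix}.
\label{simplest}
\end{equation}
Under $L_i\to e^{i\phi_i}L_i$, $\bar E_i\to e^{-i\phi_i}\bar E_i$, the three
couplings acquire the phases $\phi_2$, $\phi_1-\phi_2+\phi_3$ and $\phi_3$. These
are independent, so all three couplings can be made real, and $\delta=0$ or $\pi$.

Equation (\ref{simplest}) is thus the real case of the two-zero texture $A_1$ of
Frampton, Glashow and Marfatia \cite{FGM}. The mass ratios of that texture are
known \cite{Xing}, and its real case has been discussed for Dirac neutrinos
\cite{Dirac}. What is new here is its origin in three couplings and, as shown
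later, the absence of alternatives. We repeat the short derivation of its
consequences.

The ordering must be normal. In a viable inverted spectrum
$|m_2/m_1|\le1.017$ and $|U_{e1}|^2\ge0.65$, so that $M_{11}\ne0$. Now write
$M=U\,{\rm diag}(m_\alpha)\,U^T$ with $U$ real and the $m_\alpha$ of either sign.
The first row of $M$ gives $m_\alpha U_{e\alpha}=M_{13}U_{\tau\alpha}$. With
$z=\tan\theta_{12}$, $T=\tan\theta_{23}$ and $s=s_{13}\cos\delta$, this reads
\begin{equation}
m_1:m_2:m_3=(zT-s):-(T/z+s):c_{13}^2/s .
\label{ratios}
\end{equation}
Substitution in $m_2^2-(1-r)m_1^2=r\,m_3^2$ relates the atmospheric angle to the
ratio of the splittings:
\begin{equation}
\Big[\frac1{z^2}-(1-r)z^2\Big]T^2
+2s_{13}\cos\delta\,\Big[\frac1z+(1-r)z\Big]T
=\frac{r\cos2\theta_{13}}{s_{13}^2}.
\label{sumrule}
\end{equation}
In the ranges (\ref{box}) the two brackets exceed $1.55$ and $2.1$, while
$T>0.833$ and $r<0.032$. For $\delta=0$ the left side is then above $1.56$ and the
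right side below $1.54$. Hence $\delta=\pi$.

We insert $s_{12}^2=0.3039(55)$, $s_{13}^2=0.02240(55)$,
$\Delta m^2_{21}=7.451(70)\times10^{-5}$ eV$^2$ and
$\Delta m^2_{31}=2.514(15)\times10^{-3}$ eV$^2$ \cite{NuFit}.
Equation (\ref{sumrule}) becomes $1.8669\,T^2-0.6449\,T=1.2638$, whence
$T=1.0134$ and
\begin{equation}
\delta=180^\circ,\qquad \sin^2\theta_{23}=0.507\pm0.012,\qquad
(m_1,m_2,m_3)=(-6.3,\,10.7,\,50.5)\ {\rm meV}.
\label{pred}
\end{equation}
The error is propagated linearly, without correlations, and comes mostly from
$\theta_{12}$. The measured values are $\delta=(207^{+24}_{-38})^\circ$ and
$\sin^2\theta_{23}=0.480^{+0.076}_{-0.015}$ \cite{NuFit}. Both predictions lie
inside these intervals, and inside the $2\sigma$ intervals of
Ref.~\cite{Valencia}.

The nonzero entries of the matrix are
\begin{equation}
|M_{13}|=10.9,\qquad M_{22}=28.9,\qquad M_{33}=26.0,\qquad |M_{23}|=21.9
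\quad({\rm meV}).
\label{entries}
\end{equation}
The first three fix the three couplings. The last requires
$|a/(a+b)|=|M_{23}|/\sqrt{M_{22}M_{33}}=0.80$, that is
\begin{equation}
a/b\simeq4.0\qquad{\rm or}\qquad a/b\simeq-0.44 .
\label{ab}
\end{equation}
The overall sign of $M$ and the signs of $M_{13}$ and $M_{23}$ can be changed by
rephasing. A solution therefore exists for either relative sign of the tree and
loop terms, and four real parameters account for six observables.

The predictions (\ref{pred}) are more general than Eq.~(\ref{M}). The three
$\lambda$'s and the three diagonal entries of $Y$ have independent charges under
the six phases of $L_i$ and $\bar E_i$. Each entry of $M$ is therefore a unique
monomial times a function of the moduli. For the two zeros these monomials are
\begin{equation}
M_{12}\propto x_{21}^2\,\lambda_{132}\lambda_{232}^*,\qquad
M_{11}\propto x_{21}^2\,(\lambda_{132}\lambda_{232}^*)^2,
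\end{equation}
and we shall find $|\lambda_{132}\lambda_{232}|\sim10^{-6}$. Hence Eq.~(\ref{pred})
survives all orders in the tau Yukawa coupling, and any real, flavor-diagonal
splitting of the soft terms. Such effects only shift the required couplings and
the condition (\ref{ab}).

Three other triples behave in the same way. Replacing the pair
$\lambda_{121},\lambda_{232}$ by $\lambda_{131},\lambda_{233}$ gives the same
family of matrices. Interchanging $\mu$ and $\tau$ sends
$\theta_{23}\to\pi/2-\theta_{23}$ and $\delta\to\delta+\pi$. The list is
\begin{equation}
\begin{array}{llll}
{\rm I}: & \lambda_{121},\lambda_{232},\lambda_{132}\qquad&
{\rm II}: & \lambda_{131},\lambda_{233},\lambda_{132}
\qquad(\delta=\pi,\ s_{23}^2=0.507),\\
{\rm III}: & \lambda_{131},\lambda_{233},\lambda_{123}&
{\rm IV}: & \lambda_{121},\lambda_{232},\lambda_{123}
\qquad(\delta=0,\ s_{23}^2=0.493).
\end{array}
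\label{list}
\end{equation}
The value $\delta=0$ lies within the $3\sigma$ range of Ref.~\cite{NuFit} but is
disfavored at $3.2\sigma$ in Ref.~\cite{Valencia}.

{\it An Extension of the Simplest Model.}
With four couplings the condition (\ref{ab}) can be dropped. Take
$\lambda_{233},\lambda_{232},\lambda_{132},\lambda_{231}$. Then $M_{11}=M_{12}=0$
and
\begin{gather}
M_{22}=(a+b)\,x_{23}^2,\qquad M_{23}=(a+b)\,x_{23}x_{32},\nonumber\\
M_{13}=b\,x_{23}y_2,\qquad M_{33}=(a+b)\,x_{32}^2-2b\,y_1y_2 .
\end{gather}
If $b$ and $a+b$ are nonzero, these equations can be solved in turn for
$x_{23},x_{32},y_2,y_1$, for any complex entries with $M_{22}M_{13}\neq0$. This
includes the pure one-loop case $a=0$. CP may now be violated. Since
$|m_\alpha|\propto|U_{\tau\alpha}/U_{e\alpha}|$ as before, Eq.~(\ref{sumrule})
holds with general $\delta$.

{\it General Solution for All Nine $\lambda_{ijk}$.}
The numerical search over couplings can be replaced by a formula, which does for
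these models what the Casas--Ibarra formula \cite{CI} does for the see-saw. Here
$a$ and $b\neq0$ may be complex.

Regard the $c_{ij}^{\,k}$ as structure constants, so that the second term of
Eq.~(\ref{M}) is a Killing form. The decomposition used for the Bianchi algebras
\cite{EM} does not need the Jacobi identity. It gives
\begin{equation}
\lambda_{ijk}=\frac1{m^\ell_k}\Big[\sum_l\epsilon_{ijl}\,n_{lk}
+\tfrac12\,(t_i\delta_{jk}-t_j\delta_{ik})\Big],
\label{decomp}
\end{equation}
with $n$ symmetric. For cyclic $(i,j,k)$ this says $y_k=n_{kk}$,
$x_{ij}=t_i/2+n_{jk}$ and $x_{ik}=t_i/2-n_{jk}$. The coefficients of $b$ in
Eqs.~(\ref{diag}) and (\ref{off}) become
\begin{equation}
\tfrac12t_i^2-2(n_{jj}n_{kk}-n_{jk}^2),\qquad
\tfrac12t_it_j-2(n_{ik}n_{jk}-n_{ij}n_{kk}).
\end{equation}
The terms in parentheses are cofactors of $n$. Therefore
\begin{equation}
M=\gamma\,tt^T-2b\,\adj n,\qquad \gamma=a+b/2 .
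\end{equation}

Given $M$, choose any complex vector $t$ and put $Z=(\gamma\,tt^T-M)/2b$. It
remains to solve $\adj n=Z$. The adjugate of a $3\times3$ matrix has rank 3, 1 or
0, according as the matrix has rank 3, 2 or less. There is thus no solution when
$Z$ has rank two, and $Z=0$ is impossible when two or more neutrinos are massive.
If $Z$ is invertible, then $Z=(\det n)\,n^{-1}$ and $\det Z=(\det n)^2$, and the
solutions are exactly
\begin{equation}
n=\pm\sqrt{\det Z}\;Z^{-1}.
\label{general}
\end{equation}
If $Z=\omega\omega^T$ has rank one, then $n$ has rank two and can be written as
$ff^T+f'f'^T$. Its adjugate is $(f\times f')(f\times f')^T$, so the solutions are
those with $f\times f'=\pm\omega$. This last case requires $\det M=0$.

For three massive neutrinos,
$\det Z=-(1-\gamma\,t^TM^{-1}t)\det M/(2b)^3$. All couplings that give $M$ are
then obtained from Eqs.~(\ref{decomp}) and (\ref{general}). They are labeled by a
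sign and by a vector $t$ that is arbitrary except for $\gamma\,t^TM^{-1}t\ne1$.

{\it Search of All Pairs and Triples.}
We now prove that {\it for real $a$ and $b$, a viable matrix (\ref{M}) needs at
least three nonzero couplings, and the only triples that can give one are those
of Eq.~(\ref{list}).} For $a=0$ these triples leave one flavor unmixed. In the
pure one-loop case the minimum is therefore four, attained by the extension
above.

We begin with some consequences of the ranges (\ref{box}):
\begin{equation}
\begin{array}{ll}
\text{normal ordering:}& 0.165\le\sqrt r\le0.18,\qquad
\sqrt r\le|m_2/m_3|\le0.55,\\
\text{inverted ordering:}\quad& |m_2/m_1|\le1.017,\qquad |m_3/m_1|\le1/3 .
\end{array}
\label{hier}
\end{equation}
Indeed $|m_2/m_3|>0.55$ would make the three masses larger than $30.8$, $32.0$ and
$58.2$ meV. Likewise $|m_3/m_1|>1/3$ would give
$\Sigma>\frac73\times51.6$ meV. Both contradict $\Sigma\le120$ meV. We write
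$C=\cos2\theta_{23}$ and $S=\sin2\theta_{23}$, so that $|C|\le0.18$, $S\ge0.983$
and $|C|/S\le0.183$. Also $0.34\le\cos2\theta_{12}\le0.44$ and
$0.448\le s_{12}c_{12}\le0.471$.

We shall need the matrix $W=\adj M$. In the normal ordering, with
$\eta=|U_{e1}|^2\ge0.65$ and arbitrary phases,
\begin{align}
|W_{11}|&\ge|m_2m_3U_{e1}^2|-|m_1m_3U_{e2}^2|-|m_1m_2U_{e3}^2|\nonumber\\
&\ge|m_3|\,\big[\eta|m_2|-(1-\eta)|m_1|\big]
\ \ge\ |m_3|\sqrt{(2\eta-1)\Delta m^2_{21}}\ >0 .
\label{W11}
\end{align}
The last step holds because the square of the bracket equals
$(2\eta-1)\Delta m_{21}^2+[(1-\eta)|m_2|-\eta|m_1|]^2$.

Call $x_{ij}$ and $x_{ik}$ the couplings of type $i$. In what follows $i,j,k$ are
distinct. By Eq.~(\ref{off}), $M_{ij}\neq0$ needs either couplings of types $i$
and $j$, or $y_k$ and a coupling of type $k$. A viable matrix has at least two
nonzero off-diagonal entries, since otherwise one flavor is unmixed. No pair of
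couplings supplies two of them. A triple does so only if it consists of
\begin{itemize}
\item[(A)] $y_k$, one coupling of type $k$ and one of type $i$ (24 triples), or
\item[(B)] one coupling of each type (8 triples).
\end{itemize}
Under rephasing, a coupling of type $i$ acquires the phase $\phi_i$ and $y_k$
acquires $\phi_i+\phi_j-\phi_k$. In both classes the three phases are
independent, so we may take $M$ and $U$ real.

In class (A) we have $M_{jj}=M_{jk}=0$, and so
$m_\alpha U_{j\alpha}=M_{ij}U_{i\alpha}$ with $M_{ij}\ne0$. There are three cases.

(A1) $j=e$. Then $M_{11}=0$ and the ordering is normal. The triple contains $y_2$
or $y_3$, and couplings of types 2 and 3. The choices $(x_{21},x_{31})$ and
$(x_{23},x_{32})$ give $W_{11}=M_{22}M_{33}-M_{23}^2=0$, contrary to
Eq.~(\ref{W11}). The other two choices give the four triples (\ref{list}).

(A2) $i=e$. Then $|m_\alpha|\propto|U_{e\alpha}/U_{j\alpha}|$. For $j=\tau$,
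\begin{equation}
\Big|\frac{U_{\tau2}}{U_{e2}}\Big|-\Big|\frac{U_{\tau1}}{U_{e1}}\Big|
\ge\frac{2s_{23}}{c_{13}}\,(\cot2\theta_{12}-s_{13}\cot\theta_{23})
\ge\frac{2s_{23}}{c_{13}}\,(0.36-0.19)>0 .
\end{equation}
This makes $|m_1|>|m_2|$, which is excluded. For $j=\mu$, interchange $s_{23}$
and $c_{23}$.

(A3) $\{i,j\}=\{\mu,\tau\}$. Square the relation and sum over $\alpha=1,2$. This
shows that $\bar m^2=M_{ij}^2(1-U_{i3}^2)/(1-U_{j3}^2)$ lies between $m_1^2$ and
$m_2^2$. Since $m_3^2=M_{ij}^2U_{i3}^2/U_{j3}^2$, the ratio $|m_3|/\bar m$ lies
between $41/59$ and $59/41$. This contradicts Eq.~(\ref{hier}) for both orderings.

For class (B) we need the entries of a real matrix
$N=U\,{\rm diag}(w_\alpha)\,U^T$. With $s=s_{13}\cos\delta$ as before, define
\begin{gather}
p=w_1c_{12}^2+w_2s_{12}^2,\qquad h=w_1s_{12}^2+w_2c_{12}^2,\qquad
q=(w_2-w_1)s_{12}c_{12},\nonumber\\
g=s_{13}^2\,p+c_{13}^2w_3,\qquad d=s\,(w_3-p).
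\end{gather}
Carrying out the three rotations gives
\begin{align}
N_{11}&=c_{13}^2\,p+s_{13}^2w_3,& 2N_{23}&=(g-h)S-2sqC,\nonumber\\
N_{33}+N_{22}&=g+h,& N_{33}-N_{22}&=(g-h)C+2sqS,\label{N}\\
N_{13}^2+N_{12}^2&=c_{13}^2(d^2+q^2),&
N_{13}^2-N_{12}^2&=c_{13}^2[(d^2-q^2)C-2qdS].\nonumber
\end{align}
Let $x_i$ denote the coupling of type $i$. Then $M_{ii}=(a+b)x_i^2$. The entry
$M_{ij}$ equals $(a+b)x_ix_j$ for the pairs $(x_{ik},x_{jk})$ and
$(x_{ij},x_{ji})$, and equals $a\,x_ix_j$ otherwise.

(B1) Six triples have the form $(x_{ij},x_{ji},x_{ki})$. They contain two pairs of
the first kind, so two diagonal entries of $W$ vanish. Take $N=W$, with
$w=(m_2m_3,\,m_1m_3,\,m_1m_2)$. In the inverted ordering,
$|W_{ll}|\ge|w_3|\,[U_{l3}^2-\frac13(1-U_{l3}^2)]>0$ for both $l=\mu$ and
$l=\tau$, which is a contradiction.

In the normal ordering Eq.~(\ref{W11}) forces $W_{22}=W_{33}=0$. By Eq.~(\ref{N})
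this means $g=-h$ and $hC=sqS$. Here $|w_2|\le|w_1|\neq0$ and
$|w_3|\le0.55|w_2|$, so that
\begin{equation}
|h|=|g|\le0.025|w_1|+0.55|w_2|\le0.288\,(|w_1|+|w_2|).
\end{equation}
If $w_1w_2\ge0$, then $|h|\ge0.28|w_1|+0.67|w_2|$, which violates the first
inequality. If $w_1w_2<0$, then $|sq|S\ge0.062\,(|w_1|+|w_2|)$, whereas
$|hC|\le0.052\,(|w_1|+|w_2|)$. These six triples are excluded.

(B2) The last two triples are $(x_{12},x_{23},x_{31})$ and
$(x_{13},x_{21},x_{32})$, for which $M_{ij}=a\,x_ix_j$ whenever $i\ne j$. The
diagonal entries then all have the same sign or all vanish, and
\begin{equation}
M_{11}M_{23}^2=M_{22}M_{13}^2=M_{33}M_{12}^2 .
\label{cyc}
\end{equation}
We apply Eq.~(\ref{N}) to $N=M$.

For the inverted ordering, scale $M$ so that $m_1=1$. If $m_2<0$, then
$0.33\le p\le\cos2\theta_{12}$ and $h\le-\cos2\theta_{12}$. Hence $M_{11}>0$, but
$M_{22}+M_{33}\le c_{13}^2(\frac13-\cos2\theta_{12})<0$, and the signs disagree.
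If $m_2>0$, then $p$ and $h$ lie in $[1,1.017]$, while $q\le0.009$, $g\le0.36$ and
$|d|\le0.214$. It follows that $M_{11}\ge0.96$, $|M_{23}|\ge0.31$ and
$M_{12}^2\le0.046$. Thus $M_{11}M_{23}^2>0.09$ while $|M_{33}|M_{12}^2<0.05$,
contrary to Eq.~(\ref{cyc}).

For the normal ordering, scale $M$ so that $m_3=1$. Then $g+h>0$, so all diagonal
entries are positive, and $M_{11}>0$ gives $p>-0.026$.

Suppose first that $m_1m_2\ge0$. Then $|p|\ge0.28|m_2|>0.046$, so $p>0$ and
$m_2>m_1\ge0$. By Eq.~(\ref{hier}),
\begin{equation}
\frac{m_2-m_1}{1-p}\le\frac{m_2-m_1}{1-m_2}
=\frac r{1-r}\,\frac{1+m_2}{m_1+m_2}\le\frac{\sqrt r}{1-\sqrt r}\le0.22 .
\end{equation}
Therefore $q\le0.104(1-p)$, and
$g-h=c_{13}^2(1-p)-(m_2-m_1)\cos2\theta_{12}\ge0.878(1-p)$. These bounds give
$2M_{23}\ge0.85(1-p)$ and $M_{12}^2+M_{13}^2\le0.036(1-p)^2$. On the other hand,
Eq.~(\ref{cyc}) implies
\begin{equation}
M_{12}^2+M_{13}^2=M_{11}M_{23}^2\Big(\frac1{M_{22}}+\frac1{M_{33}}\Big)
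\ge\frac{4M_{11}M_{23}^2}{g+h}.
\end{equation}
Hence $M_{11}\le0.05(g+h)\le0.05(1+m_2)$. But
$M_{11}\ge0.02+0.98p\ge0.02+0.274\,m_2$. Together these require $m_2<0.14$,
contrary to Eq.~(\ref{hier}).

Suppose finally that $m_1m_2<0$. The second equality in Eq.~(\ref{cyc}) can be
written as
$(M_{33}-M_{22})(M_{13}^2+M_{12}^2)=(M_{33}+M_{22})(M_{13}^2-M_{12}^2)$. Insert
Eq.~(\ref{N}), put $\xi=q/d$, and use $sd=1-g$. The result is
\begin{equation}
C\,(g\xi^2-h)=-S\,\xi\,[\,1+h+(1-g)\xi^2\,].
\label{xi}
\end{equation}
Since $|m_2|-|m_1|\le\sqrt r\le0.18$, we have $p\le0.25$ and
$|h|=|m_2|\cos2\theta_{12}+(|m_2|-|m_1|)s_{12}^2\le0.3$. Also $g>0$ and
$1-g=s_{13}^2(1-p)\ge0.015$. Equation (\ref{xi}) then requires
$|\xi|(0.7+0.015\xi^2)\le0.183(\xi^2+0.3)$, or
\begin{equation}
|\xi|\,(0.7-0.183|\xi|+0.015\xi^2)\le0.055 .
\end{equation}
The quadratic in parentheses is never below $0.14$, so $|\xi|<0.40$. However
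$|q|\ge0.165\times0.448$ and $|d|\le0.163$, which give $|\xi|>0.45$. This excludes
the last two triples and completes the proof.

{\it Constraints on the RPV Interactions.}
The search in Ref.~\cite{CF} confined the couplings to a finite box. The solutions
of Eq.~(\ref{M}) are not confined in this way. Let $\gamma\det M\ne0$, choose a
vector $v$ with no zero component and $\gamma\,v^TMv=1$, and let $t\to Mv$. Then
$Z$ tends to a matrix of rank two with null vector $v$, and
$n=\pm\adj Z/\sqrt{\det Z}$ diverges along $vv^T$. All nine couplings grow at
fixed $M$, until the neglected higher orders matter. Upper limits derived from
Eq.~(\ref{M}) therefore rest on an assumption about cancellations.

Lower limits do exist. Suppose $\lambda_{231}=0$, and put $u=(x_{21},x_{31})$ and
$u'=(x_{23},x_{32})$. The $\mu\tau$ block of $M$ is then
\begin{equation}
\hat M=(a+b)(uu^T+u'u'^T)+a\,(uu'^T+u'u^T).
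\end{equation}
If $u=0$ as well, then $W_{11}=\det\hat M=0$, contrary to Eq.~(\ref{W11}).
{\it The normal ordering is thus impossible unless some $\lambda_{ij1}$ is
nonzero}, whatever the other six couplings may be. The terms proportional to
$m_e$ cannot be dropped.

For $a+b\ne0$, completing the square shows that $\hat M$ differs from a matrix of
rank at most one by $\kappa\,uu^T$, where $\kappa=b(2a+b)/(a+b)$. So
$|\kappa|\,\|u\|^2$ is at least the smaller singular value of $\hat M$. The larger
one is at most $|m_3|$, so the smaller one is at least $|W_{11}/m_3|$. For normal
ordering and $\lambda_{231}=0$, Eq.~(\ref{W11}) therefore gives
\begin{equation}
|\lambda_{121}|^2+|\lambda_{131}|^2\ \ge\
\frac{\sqrt{(2|U_{e1}|^2-1)\Delta m^2_{21}}}{|\kappa|\,m_e^2}
\simeq\frac{5.2\ {\rm meV}}{|\kappa|\,m_e^2},
\end{equation}
for any phases and any lightest mass.

For numerical estimates we use Eq.~(\ref{b}), neglect the running of masses and
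couplings, and set
$F=(\tilde m/1\,{\rm TeV})\,(50\,{\rm TeV}/|X|)^{1/2}$. Whenever $a/b\ge0$ we have
$|\kappa|\le2|b|$, and so $(|\lambda_{121}|^2+|\lambda_{131}|^2)^{1/2}\gtrsim0.12\,F$.
In this case at least one of the two couplings singled out in Ref.~\cite{CF} must
be large.

In model I with $a/b=4.0$, Eq.~(\ref{entries}) gives
\begin{equation}
|\lambda_{121}|\simeq0.19\,F,\qquad
|\lambda_{132}|\simeq1.7\times10^{-3}F,\qquad
|\lambda_{232}|\simeq0.86\times10^{-3}F .
\end{equation}
Selectron exchange raises the Fermi constant measured in muon decay by the
fraction \cite{BGH}
\begin{equation}
\varepsilon=\frac{|\lambda_{121}|^2}{4\sqrt2\,G_F\tilde m^2}
\simeq5.3\times10^{-4}\ \frac{50\ {\rm TeV}}{|X|},
\end{equation}
in which the slepton mass has cancelled. The squared moduli in the first row of
the quark mixing matrix then appear to sum to $1-2\varepsilon$. The measured sum
is $0.9984\pm0.0007$ \cite{PDG}, a deficit of the predicted sign. At $2\sigma$ it
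requires $|X|\gtrsim18$ TeV, and about nine times more for $a/b=-0.44$. Other
electroweak observables also depend on $\varepsilon$, and we have not made a
global fit.

Flavor violation in model I is small. Flavor-changing muon decays arise only
from loops and carry the factor $\lambda_{132}\lambda_{232}^*$. Sneutrino exchange
gives
$B(\tau^-\to\mu^-\mu^-e^+)\simeq0.18\,|\varepsilon\lambda_{132}/\lambda_{121}|^2$,
about $4\times10^{-12}$ at $|X|=50$ TeV. In model II, by contrast, sneutrino
exchange mediates $\mu\to3e$ at tree level. There
$|x_{31}y_2|=|M_{13}/b|\sqrt{M_{33}/M_{22}}$, so for both values of $a/b$
\begin{equation}
B(\mu\to3e)\simeq
\Big|\frac{\lambda_{131}\lambda_{132}}{4\sqrt2\,G_F\tilde m^2}\Big|^2
\simeq2\times10^{-11}\Big(\frac{50\ {\rm TeV}}{X}\Big)^2 .
\end{equation}
The limit of $10^{-12}$ \cite{SINDRUM} then requires $|X|\gtrsim230$ TeV. Together
with the preference for $\delta=\pi$ over $\delta=0$, this favors model I.

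{\it Summary.}
We have found all leptonic RPV couplings that give a prescribed neutrino mass
matrix through Eq.~(\ref{M}). With CP-conserving soft terms and
$\Sigma\le0.12$ eV, three couplings are necessary and sufficient, and the four
triples (\ref{list}) are the only minimal choices. None of them allows an inverted
spectrum. The favored one, $\lambda_{121},\lambda_{132},\lambda_{232}$, turns the
measured ratio of the mass splittings, together with $\theta_{12}$ and
$\theta_{13}$, into nearly maximal atmospheric mixing. No equality between
couplings is assumed. The ratio $a/b$ of Eq.~(\ref{ab}) is fitted, and we have not
derived it from a theory of supersymmetry breaking.

All four minimal models would be ruled out by CP violation in neutrino
oscillations, or by a value of $\sin^2\theta_{23}$ far from $0.5$. They give a
vanishing light-neutrino amplitude for neutrinoless double beta decay, an
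effective mass of $11$ meV in tritium decay, and $\Sigma=0.068$ eV. This sum is
somewhat above the present 95\% limits of about $0.06$ eV in $\Lambda$CDM, and well
below the limit of about $0.17$ eV with evolving dark energy \cite{DESI}.

\end{document}
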